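\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{problem}[theorem]{\sc Problem}
\newtheorem*{main}{\sc Main theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{\sc Definition}
\newtheorem{rem}[theorem]{\sc Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\HH{\mathbb H}
\def\T{\mathbb T}
\def\M{\mathbb M}

\title[Attraction of nonsingular hypersurfaces]{Arnold's problem on Newtonian attraction for all nonsingular surfaces, and periods of the distance cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Newtonian attraction of a hyperbolic layer of degree greater than two in $\R^3$ is not algebraic, and is not even expressible by quadratures, in any zone except the innermost one. The only assumption is that the complex projective surface is nonsingular. Nonalgebraicity was known for generic surfaces, by work of Vassiliev and Ebeling. The theorem extends to degrees $d\ge n$ in every odd dimension $n$. We also show that a homogeneous body in $\R^3$ bounded by a nonsingular algebraic surface has attraction expressible by quadratures only if it is an ellipsoid, and algebraic attraction only if it is a ball.
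\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F\in\R[y_1,\ldots,y_n]$ have degree $d$, and let $\Gamma\subset\C\PP^n$ be the hypersurface defined by its homogenization. We call $F$ \emph{nonsingular} if the differential of the homogenization vanishes nowhere on $\Gamma$. The compact components of the real zero set of $F$ create two kinds of Newtonian fields:

-- the field of a \emph{layer}. Orient every compact component as the boundary of the domain it encloses, and let $\sigma=dy_1\wedge\cdots\wedge dy_n/dF$ be the Gelfand--Leray form. A sum $S$ of such components and a polynomial $p$ give the potential
$$
U_p(x)=\int_S\frac{p(y)\,\sigma}{|x-y|^{n-2}}.
$$
The layer with $p=1$ is called \emph{standard}.

-- the field of a \emph{homogeneous body}, that is, of a compact $n$-dimensional submanifold $\Omega\subset\R^n$ with $\partial\Omega\subset\Gamma$. Its potential is $V(x)=\int_\Omega|x-y|^{2-n}dy$.

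In both cases the \emph{attraction} is the gradient of the potential. We call $F$ \emph{hyperbolic} if $d=2k$ and its real zero set consists of $k$ nested ovaloids. Their sum carries the \emph{hyperbolic layer}, and the components of their complement are its \emph{zones}. Newton found that a homogeneous sphere or ball attracts exterior points as a point mass does. The following question about possible extensions of this fact goes back to Arnold \cite{Arnold} and Vassiliev \cite{Vassiliev,VassilievBook}.

\begin{problem}\label{problem}
For which $F$, and in which zones, is the attraction of the standard hyperbolic layer an algebraic function?
\end{problem}

Here is what is known.

\vspace{1ex}

i) In the innermost zone the attraction is zero. This is due to Newton for spheres, to Ivory \cite{Ivory} for ellipsoids, and to Arnold \cite{Arnold} in general. Givental \cite{Givental} treated polynomial densities.

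\vspace{1ex}

ii) If $n=2$ or $d=2$, the attraction is algebraic in all zones \cite{Vassiliev}.

\vspace{1ex}

iii) If $n\ge3$, $d\ge3$ and $F$ is \emph{generic}, it is nonalgebraic in all zones except the innermost one. Vassiliev proved this for $n+d\ge8$, and Ebeling settled the remaining cases in an appendix \cite{Vassiliev}.

\vspace{1ex}

The proof of (iii) shows that a certain monodromy group is infinite. Monodromy groups may shrink under specialization, so this does not exclude special nonsingular surfaces with algebraic attraction. We show that in three-dimensional space there are none, and that the same is true for bodies.

\begin{theorem}\label{thm:intro}
Let $F$ be any nonsingular polynomial in three variables.

If $F$ is hyperbolic and $d>2$, then the attraction of the standard hyperbolic layer is not expressible by quadratures in any zone except the innermost one. In particular, it is not algebraic there.

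If $\Omega$ is a homogeneous body with $\partial\Omega\subset\Gamma$, then its attraction in the unbounded component of the complement is expressible by quadratures if and only if $\Omega$ is an ellipsoid. It is algebraic if and only if $\Omega$ is a ball.
\end{theorem}

The last assertion applies to \emph{quadrature domains}, whose exterior field is that of finitely many multipoles. In the plane they always have algebraic boundaries \cite{AS}. In $\R^4$ there are both nonspherical algebraic examples \cite{Karp} and nonalgebraic ones \cite{EL}. By Theorem~\ref{thm:intro}, a quadrature domain in $\R^3$ bounded by a nonsingular $\Gamma$ is a ball.

\subsection{How the proof works}

1. For odd $n$, the potentials are periods of the double cover $X_x\to\Gamma$ on which the distance $r$ from $x$ becomes single-valued. If $\deg g\le d-n$, the form $g\sigma/r$ is holomorphic on a resolution of $X_x$. We show that the classes of all these forms lie in one irreducible local system $\T$ over the space of points $x$.

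Picard--Lefschetz theory does not give this directly. For special $F$, several cycles may vanish along the same component of the discriminant, and then their individual reflections need not belong to the monodromy group.

\vspace{1ex}

2. Instead, we take the orthogonal projector onto an irreducible summand of the variation of Hodge structure. It acts on the polynomials $g$ by a matrix $E(x)$. A projector does not increase the Hodge norm, and the square of this norm is an explicit integral whose mean over large balls tends to zero. Liouville's theorem then makes $E$ constant.

The potentials satisfy a differential identity expressing the rotation invariance of $r$. We apply the projector to it and compare the jumps of the two sides across the real hypersurface. This shows that $E$ is a scalar.

\vspace{1ex}

3. The attraction of a body is a period of a form with a pole at infinity, so a further step is needed to relate it to $\T$. We find a degeneration of $X_x$ whose new singular points lie on one line tangent to $\Gamma$ at each of them. There are at most $d/2$ such points, so the polynomials $g$ separate them. The leading terms of Gelfand--Leray periods then place a whole eigenspace of the local monodromy in $\T$, and show that the attraction form has a nonzero component in it.

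\subsection{Use of AI}
This paper was written by an AI model and has not been refereed.

\subsection{Detailed statement}

An analytic germ is \emph{expressible by quadratures}, or \emph{Liouvillian}, if it lies in a field obtained from $\C(x_1,\ldots,x_n)$ by successively adjoining finitely many meromorphic germs $f$ of the following three kinds: $f$ is algebraic over the previous field; all $\partial_if$ lie in the previous field; all $\partial_if/f$ lie in the previous field. Write $P_k$ for the space of complex polynomials in $y$ of degree at most $k$.

\begin{main}
Let $n\ge3$ be odd, let $F$ be nonsingular of degree $d\ge n$, and let $0\ne g\in P_{d-n}$.
\begin{enumerate}
\item If $F$ is hyperbolic and $S$ is the sum of its ovaloids, then none of the functions $\partial_iU_g$ is Liouvillian in any zone except the innermost one.
\item If $S$ is a single compact component of the real zero set, then none of the $\partial_iU_g$ is Liouvillian on either side of $S$.
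\item If $n=3$ and $\Omega$ is a homogeneous body with $\partial\Omega\subset\Gamma$, then none of the $\partial_iV$ is Liouvillian in the unbounded component of the complement. If $\partial\Omega$ is connected, the same holds inside $\Omega$.
\end{enumerate}
\end{main}

\begin{rem}
Some hypothesis on the complex singularities is necessary: a union of concentric spheres is hyperbolic and has algebraic attraction. We do not treat singular $\Gamma$, even $n$, or $d<n$. For $n=3$, statements (i), (ii) and Theorem~\ref{thm:intro} answer Problem~\ref{problem} for every nonsingular $F$.
\end{rem}

\subsection{Plan of the paper}
Section~\ref{sec:layers} collects facts on real potentials and Liouvillian periods, and Section~\ref{sec:cover} introduces the distance cover. Section~\ref{sec:irr} proves irreducibility and assertions (1) and (2). Section~\ref{sec:tangent} constructs the degeneration and its eigencycles. Section~\ref{sec:bodies} proves assertion (3) and Theorem~\ref{thm:intro}.

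\section{Layer potentials, periods, and quadratures}\label{sec:layers}

Throughout, $n=2m+1\ge3$, and $F$ is nonsingular of degree $d\ge n$ with at least one compact real component. Such a component is Zariski dense in $\Gamma$. We write $F_i=\partial F/\partial y_i$. For complex vectors, $x\cdot y=\sum x_iy_i$ is the bilinear product, $|x|$ is the Hermitian norm, and
$$
q_x(y)=(y-x)\cdot(y-x).
$$

\subsection{The jump across a layer}

Let $S$ be a sum of distinct compact real components with coefficients $\pm1$. For a polynomial $p$ and real $x$, put
$$
I_p(x)=\int_S\frac{p(y)\,\sigma}{|x-y|}.
$$
Since $\Delta|x|^{-k}=k(k+2-n)|x|^{-k-2}$, the potential $U_p$ is a nonzero constant multiple of $\Delta^{m-1}I_p$. For the same reason, $|x|^{-1}$ is a nonzero multiple of a fundamental solution of $\Delta^m$. For $n=3$ we have $I_p=U_p$.

\begin{lemma}\label{lem:jump}
Near a point of $S$, the restrictions of $I_p$ to $\{F>0\}$ and $\{F<0\}$ extend to holomorphic germs $I_p^+$ and $I_p^-$. They satisfy
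\begin{equation}\label{eq:jump}
I_p^+-I_p^-=\frac{c\,p}{(\nabla F\cdot\nabla F)^m}\,F^{n-2}+O(F^{n-1}),
\end{equation}
where $c\ne0$ is a constant independent of $p$.
\end{lemma}

\begin{proof}
Locally $\Delta^mI_p=c'p\,\delta(F)$ with $c'\ne0$. The real hypersurface is noncharacteristic. Hence the Cauchy--Kovalevskaya theorem gives an analytic solution of $\Delta^mh=0$ with $h=\kappa F^{2m-1}+O(F^{2m})$, for any prescribed analytic $\kappa$. Then
$$
\Delta^m\bigl(h\,1_{F>0}\bigr)=(2m-1)!\,(\nabla F\cdot\nabla F)^m\kappa\,\delta(F).
$$
Choose $\kappa$ so that the right side is $c'p\,\delta(F)$. The function $I_p-h\,1_{F>0}$ is then annihilated by $\Delta^m$, so it is analytic.
\end{proof}

\subsection{Where can all the potentials vanish?}

\begin{lemma}\label{lem:nonzero}
Let $Z$ be a component of $\R^n\setminus S$. In each of the following cases, some $I_g$ with $g\in P_{d-n}$ is not identically zero on $Z$:
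\begin{enumerate}
\item[(a)] $S$ is connected;
\item[(b)] $d>n$, $S=\partial\Omega$ for a body $\Omega$, and $Z$ is unbounded;
\item[(c)] $F$ is hyperbolic, $S$ is the sum of its ovaloids, and $Z$ is not the innermost zone.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that all these functions vanish on $Z$.

(a) The potential $U_1$ is continuous, harmonic off $S$, and tends to zero at infinity. It vanishes on one side of $S$, so by the maximum principle it vanishes everywhere. This contradicts $\Delta U_1\ne0$.

(b) Now $I_g$ has compact support, and $\Delta^mI_g$ is a nonzero multiple of the measure $g\sigma$ on $S$. Therefore
\begin{equation}\label{eq:moments}
\int_Sgh\,\sigma=0\qquad\text{for }g\in P_{d-n}\text{ and all polynomials $h$ with }\Delta^mh=0.
\end{equation}
We claim that the span of these products $gh$ contains $P_{d-1}$. It contains $P_{d-2}$, because $\Delta^m$ annihilates $P_{n-2}$. Since $d>n$, it remains to write every monomial of degree $n$ as $\sum y_ih_i$ with $\Delta^mh_i=0$.

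Such a monomial has an odd exponent. If it involves another variable, divide by that variable. The quotient has degree $2m$ and an odd exponent, so it is annihilated by $\Delta^m$. Pure powers reduce to this case by
$$
y_1^n=y_1(y_1^{n-1}-y_2^{n-1})+y_1y_2^{n-1}.
$$
This proves the claim.

The polynomial $p=\sum y_iF_i-d\cdot F$ has degree at most $d-1$, so \eqref{eq:moments} gives $\int_Sp\,\sigma=0$. But on $\Gamma$ the form $p\,\sigma$ is the contraction of $dy_1\wedge\cdots\wedge dy_n$ with the Euler vector field. Hence $\int_Sp\,\sigma=n\operatorname{vol}\Omega>0$, a contradiction.

(c) Here $d$ is even, so $d>n$. Number the ovaloids $S_1,\ldots,S_k$ from the inside, and let $Z$ lie immediately outside $S_j$. Write $I_g=I_g'+I_g''$, where $I_g'$ is the integral over $S_1+\cdots+S_j$.

If $j<k$, the function $I_g'$ outside $S_j$ and the function $-I_g''$ inside $S_{j+1}$ agree on $Z$. They glue to a solution of $\Delta^mu=0$ on $\R^n$ which tends to zero at infinity, and thus vanishes. So, for every $j\le k$, the function $I_g'$ has compact support. The argument of (b) now shows that the volumes enclosed by $S_1,\ldots,S_j$ have zero sum, which is absurd.
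\end{proof}

\subsection{An obstruction to quadratures}

Let $B\subset\C^n$ be Zariski open, and let $Y\to B$ be a smooth morphism which is a topological fiber bundle. Let $\eta$ be an algebraic section of one of its de Rham cohomology bundles. Denote by $\M(\eta)$ the smallest complex local subsystem of the cohomology containing $\eta$. A cycle $\gamma$ in a fiber defines the germ of a \emph{period} $u(x)=\int_\gamma\eta(x)$.

\begin{prop}\label{prop:criterion}
Let $\T$ be an irreducible local system on $B$ whose monodromy group is not virtually solvable. Suppose that there is a morphism $\T\to\M(\eta)$ on whose image $\gamma$ does not vanish. Then $u$ is not Liouvillian.
\end{prop}

\begin{proof}
The flat functionals on $\M(\eta)$ which annihilate the germ of $\eta$ form a monodromy-invariant subspace, by analytic continuation. This subspace is zero by the minimality of $\M(\eta)$. Hence the span $\mathcal S$ of all branches of $u$ is the submodule of $\M(\eta)^\vee$ generated by $\gamma$. It maps onto $\T^\vee$, so the monodromy group of $\mathcal S$ is not virtually solvable.

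Suppose that $u$ is Liouvillian. Restrict it to a general line $\ell$ passing near the base point. The restriction is Liouvillian, since the finitely many denominators and leading coefficients in the defining tower do not vanish identically on $\ell$. It also satisfies a linear differential equation with rational coefficients. By Picard--Vessiot theory, the minimal such equation of a Liouvillian function has a virtually solvable Galois group \cite[\S1.5]{PS}. Its monodromy group is therefore virtually solvable too.

By Zariski's theorem, $\pi_1(\ell\cap B)\to\pi_1(B)$ is onto. So $\pi_1(B)$ acts on the space $\mathcal S|_\ell$ of restrictions through a virtually solvable group. The finite-dimensional space $\mathcal S$ embeds in a finite direct sum of such spaces, a contradiction.
\end{proof}

\section{The distance cover and its holomorphic forms}\label{sec:cover}

\subsection{Two integral estimates}

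Let $\mu$ be the positive measure $|\sigma\wedge\bar\sigma|$ on the affine part of $\Gamma$. For $g\in P_{d-n}$ and $x\in\C^n$, put
$$
N(y)=1+|y|+|y\cdot y|,\qquad
\|g\|^2=\int_\Gamma\frac{|g|^2}{N}\,d\mu,\qquad
\|g\|_x^2=\int_\Gamma\frac{|g|^2}{|q_x|}\,d\mu.
$$
Since $|q_x|\le(1+|x|)^2N$, we have
\begin{equation}\label{eq:lower}
\|g\|\le(1+|x|)\,\|g\|_x.
\end{equation}

\begin{lemma}\label{lem:mean}
For every $g\in P_{d-n}$, the norm $\|g\|$ is finite. The mean of $\|g\|_x^2$ over the complex ball $|x|\le\rho$ is finite for $\rho\ge1$ and tends to zero as $\rho\to\infty$.
\end{lemma}

\begin{proof}
Near a point at infinity we may assume that $|y_1|$ is comparable to $|y|$. Put $t=1/y_1$ and $a=t^2\,y\cdot y$; both are holomorphic there. By adjunction, $\sigma$ is $t^{d-n-1}$ times a holomorphic form, so $tg\sigma$ is holomorphic. Also $N$ is comparable to $|t|^{-2}(|t|+|a|)$. Thus it suffices to show that $(|t|+|a|)^{-1}$ is locally integrable on $\Gamma$. Where $t=a=0$, the differentials $dt$ and $da$ are independent on $\C\PP^n$. So one of $t,a$ is a local coordinate on $\Gamma$, and integrability follows.

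Next we prove that
\begin{equation}\label{eq:unit}
\int_{|x|\le1}\frac{dx}{|q_x(y)|}\le\frac{C}{N(y)}\qquad(y\in\C^n),
\end{equation}
where $dx$ is Lebesgue measure on $\C^n$. For bounded $y$ this is the local integrability of $|x\cdot x|^{-1}$. That holds because the integral of $|x_1^2+b|^{-1}$ over a disc is $O(1+|\log|b||)$.

For large $y$, assume that $|y_1|\ge|y|/\sqrt n$, and fix $x_2,\ldots,x_n$. The map $x_1\mapsto w=q_x(y)$ is at most two-to-one. Its derivative has modulus at least $|y|/\sqrt n$, and its values lie in the disc $|w-y\cdot y|\le3|y|$. So the integral over $x_1$ is at most
$$
\frac{2n}{|y|^2}\int_{|w-y\cdot y|\le3|y|}\frac{dw}{|w|}\le\frac{C'}{|y|+|y\cdot y|},
$$
where $dw$ is the area element. This proves \eqref{eq:unit}.

By scaling, the mean of $|q_x(y)|^{-1}$ over $|x|\le\rho$ is at most a constant times
$$
\bigl(\rho^2+\rho|y|+|y\cdot y|\bigr)^{-1}.
$$
For $\rho\ge1$ this is at most $1/N(y)$, and it tends to zero pointwise. Fubini's theorem and dominated convergence finish the proof.
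\end{proof}

\subsection{The variation of Hodge structure}

\begin{defin}
The \emph{distance cover} $X_x\subset\C\PP^{n+1}$ is the complete intersection defined by the homogenizations of $F(y)=0$ and $r^2=q_x(y)$. We write $X_x^\circ$ for its affine part, and $X_x^*\subset X_x^\circ$ for the locus $r\ne0$.
\end{defin}

Choose a projective resolution of the total space of this family which is an isomorphism over the smooth locus and commutes with $r\mapsto-r$. Over a Zariski open set $B\subset\C^n$, its fibers $\widetilde X_x$ are resolutions of $X_x$. After shrinking $B$, all the spaces just introduced form compatible topological fiber bundles. Further shrinking does not change their monodromy groups, and we use it freely.

The anti-invariant part of $H^{n-1}(\widetilde X_x;\C)$ is a polarized variation of Hodge structure on $B$. The kernel of its restriction to $X_x^*$ is a subvariation. Let $\HH$ be the orthogonal complement of this kernel. A nonzero holomorphic top form has nonzero class on every dense Zariski open set \cite[3.2.13--3.2.14]{HodgeII}. Hence $\HH^{n-1,0}_x$ consists of all anti-invariant holomorphic top forms on $\widetilde X_x$. We write $\nabla_i$ for the Gauss--Manin derivative along $\partial/\partial x_i$, and put
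$$
\omega_g=\frac{g\,\sigma}{r}.
$$

\begin{lemma}\label{lem:forms}
After shrinking $B$, the map $g\mapsto\omega_g(x)$ is an isomorphism $P_{d-n}\to\HH^{n-1,0}_x$ for all $x\in B$. The Hodge norm of $\omega_g(x)$ is a fixed constant times $\|g\|_x$. For $f\in P_{d-n-1}$, the following identity holds in $\HH$:
\begin{equation}\label{eq:rotation}
\nabla_i\omega_{y_jf}-\nabla_j\omega_{y_if}
=x_j\nabla_i\omega_f-x_i\nabla_j\omega_f.
\end{equation}
\end{lemma}

\begin{proof}
The dualizing sheaf of $X_x$ is $\mathcal O(d-n)$. Its anti-invariant sections are the $\omega_g$ with $g\in P_{d-n}$, so every element of $\HH_x^{n-1,0}$ has this form. Conversely, $\int_{X_x}|\omega_g\wedge\bar\omega_g|=2\|g\|_x^2$ is finite for almost all $x$ by Lemma~\ref{lem:mean}. A square-integrable meromorphic top form is holomorphic on $\widetilde X_x$. So the poles of the relative form $\omega_g$ lie over a proper subvariety of $B$, which we remove.

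It suffices to check \eqref{eq:rotation} on cycles in $X_x^*$. Such a cycle can be moved with $x$ while its projection to $\Gamma$ stays fixed. We may thus differentiate under the integral sign, using $\partial r^{-1}/\partial x_i=(y_i-x_i)r^{-3}$. Both sides become $(x_jy_i-x_iy_j)f\sigma/r^3$.
\end{proof}

For real $x\in B\setminus S$, lift $S$ to $X_x^*$ by taking $r=|x-y|>0$. This gives a cycle $\gamma$ with
\begin{equation}\label{eq:realperiod}
I_p(x)=\int_\gamma\frac{p\,\sigma}r
\end{equation}
for every polynomial $p$.

\section{Irreducibility, and the attraction of layers}\label{sec:irr}

We use three theorems of Deligne on the cohomology of a smooth projective family over a smooth quasi-projective base.

-- A polarized complex subvariation of Hodge structure is a direct sum of subvariations whose local systems are irreducible \cite[Proposition~1.13]{Finitude}.

-- The Hodge components of a global flat section are flat \cite[Corollary~4.1.2]{HodgeII}.

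-- The Zariski closure of the monodromy group has semisimple identity component \cite[Corollary~4.2.9]{HodgeII}.

\begin{theorem}\label{thm:irr}
All the classes $\omega_g$, $g\in P_{d-n}$, lie in one subvariation $\T\subset\HH$ with irreducible local system. The monodromy group of $\T$ is not virtually solvable.
\end{theorem}

Choose a subvariation $\T\subset\HH$ with irreducible local system and $\T^{n-1,0}\ne0$. Let $e$ be the orthogonal projector onto it. It is flat, preserves the Hodge decomposition, and does not increase the Hodge norm. Thus
$$
e\,\omega_g(x)=\omega_{E(x)g}(x)
$$
for a holomorphic map $E:B\to\operatorname{End}P_{d-n}$ whose values are nonzero idempotents. The next two subsections show that $E$ is the identity. The third proves the assertion on monodromy.

\subsection{The projector is constant}

By \eqref{eq:lower},
$$
\|E(x)g\|^2\le(1+|x|)^2\|E(x)g\|_x^2\le(1+|x|)^2\|g\|_x^2.
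$$
Lemma~\ref{lem:mean} shows that $E$ is locally square-integrable on $\C^n$. Hence it extends holomorphically across $\C^n\setminus B$. By the same lemma, the mean square of $E$ over $|x|\le\rho$ is $o(\rho^2)$. The homogeneous terms of its Taylor series are orthogonal on this ball, and a nonzero term of degree $k$ contributes a positive multiple of $\rho^{2k}$. So $E$ is constant.

\subsection{The projector is scalar}

For $d=n$ there is nothing to prove. Otherwise take $f\in P_{d-n-1}$ and put
$$
b_i=E(y_if)-y_iEf,\qquad \deg b_i\le d-n+1\le d-2.
$$
Let $S$ be one compact real component. Apply $e$ to \eqref{eq:rotation} and integrate over $\gamma$. Since $E$ is constant, we get
$$
\partial_iI_{E(y_jf)}-\partial_jI_{E(y_if)}
=x_j\partial_iI_{Ef}-x_i\partial_jI_{Ef}
=\partial_iI_{y_jEf}-\partial_jI_{y_iEf}.
$$
The second equality follows by differentiating under the integral sign. Hence $\partial_iI_{b_j}=\partial_jI_{b_i}$ on both sides of $S$. Comparing the coefficients of $F^{n-3}$ in the jumps, by \eqref{eq:jump}, gives
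$$
F_ib_j=F_jb_i
$$
on $S$, and therefore on $\Gamma$.

Homogenize the $b_i$ to degree $d-2$ and the $F_i$ to degree $d-1$. The ratios $b_i/F_i$ then define a section of $\mathcal O_\Gamma(-1)$ outside the set $\{F_1=\cdots=F_n=0\}$. This subset of $\Gamma$ is finite, because the remaining partial derivative of the homogenized $F$ has no zero on it. As $\dim\Gamma\ge2$, the section extends to $\Gamma$, so it is zero. Since $\deg b_i<d$, all $b_i$ are zero.

Thus $E(y_if)=y_iEf$, and $Eg=g\cdot E(1)$ for all $g\in P_{d-n}$. Taking $g$ of degree $d-n$ shows that $E(1)$ is constant. A nonzero scalar idempotent is the identity, so all $\omega_g$ lie in $\T$.

\subsection{The monodromy is not virtually solvable}

Suppose that it is. The identity component of its Zariski closure is then both solvable and semisimple, so the group is finite. On a finite \'etale cover of $B$, the system $\T$ is spanned by global flat sections. Hence its Hodge decomposition is flat, and irreducibility gives $\T=\T^{n-1,0}$. In particular, the Hodge metric on $\T$ is flat.

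Take a small complex ball $W$ around a point $x_*\in S$. By \eqref{eq:realperiod} and analytic continuation, on the connected set $W\cap B$ we have
$$
I_g^+(x)-I_g^-(x)=\langle w,\omega_g(x)\rangle\qquad(g\in P_{d-n}),
$$
where $w$ is a flat, possibly multivalued, section of $\T^\vee$. Its norm is constant. By \eqref{eq:lower}, this norm is at most a constant times
$$
\max_{\|g\|=1}|I_g^+(x)-I_g^-(x)|,
$$
which tends to zero as $x\to x_*$. So $w=0$, contradicting \eqref{eq:jump}. This proves Theorem~\ref{thm:irr}.\qed

\subsection{Proof of assertions (1) and (2)}

Up to a nonzero constant, $\partial_iU_g$ is the period over $\gamma$ of the section
$$
\eta=\nabla_i(\nabla_1^2+\cdots+\nabla_n^2)^{m-1}\omega_g
$$
of $\T$. This section is not zero. Indeed, by \eqref{eq:jump}, the jump of $\partial_iU_g$ on $S$ is a nonzero constant times $gF_i/(\nabla F\cdot\nabla F)$, which does not vanish identically. Hence $\M(\eta)=\T$.

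In the regions listed in (1) and (2), Lemma~\ref{lem:nonzero} shows that $\gamma$ does not vanish on $\T$. Proposition~\ref{prop:criterion} completes the proof.\qed

\section{Isotropic tangent planes and vanishing eigencycles}\label{sec:tangent}

From now on $n=3$. The \emph{absolute conic} $A$ is the curve $y\cdot y=0$ in the plane at infinity. The branch curve of $X_x\to\Gamma$ is the intersection $D_x$ of $\Gamma$ with the projective cone $q_x=0$. Its points at infinity lie on $A$.

\subsection{Isotropic tangent planes}

Let $\Sigma$ be the set of affine points of $\Gamma$ with $\nabla F\cdot\nabla F=0$. These are Leray's characteristic points of $\Gamma$ for the Laplace operator \cite{Leray}. The set $\Sigma$ has no real points, so its dimension is at most one.

\begin{lemma}\label{lem:curve}
There is an irreducible component $C\subset\Sigma$ along which the direction of $\nabla F$ is not constant, and such that the plane $T_y\Gamma$, for general $y\in C$, is not tangent to $\Gamma$ at infinity.
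\end{lemma}

\begin{proof}
The Gauss map of $\Gamma$ is finite, so all plane sections are reduced. A reduced plane curve of degree $d$ with total Milnor number $\nu$ has Euler characteristic $3d-d^2+\nu$, and $\nu\le(d-1)^2$.

For general $\xi\in A$, consider the pencil formed by the planes $\xi\cdot y=c$ and the plane at infinity. Its axis is the tangent line to $A$ at $\xi$. This line meets $\Gamma$ in finitely many points, say $b\ge1$. The intersections are transversal, except at $\xi$ when $A\subset\Gamma$.

The total space of the pencil has Euler characteristic $\chi(\Gamma)+b=d^3-4d^2+6d+b$. Summing over its members gives
$$
\sum\nu=d^3-2d^2+b>2(d-1)^2.
$$
So at least three members are singular. Only the plane at infinity and, if $A\subset\Gamma$, the plane $T_\xi\Gamma$ can be tangent to $\Gamma$ at infinity. Thus, for general $\xi$, some member is tangent to $\Gamma$ at affine points only. As $\xi$ varies, these points fill a dense subset of at least one component of $\Sigma$ with the required properties.
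\end{proof}

\subsection{A degeneration with collinear singular points}

\begin{prop}\label{prop:point}
There is a point $x_0\in\C^3\setminus\Gamma$ with the following properties.
\begin{enumerate}
\item The affine singular points of $D_{x_0}$ are $y^1,\ldots,y^l$, where $1\le l\le d-2$. Each $y^j$ has type $A_{k_j}$ for some $k_j\ge1$.
\item For $x$ near $x_0$, the only singularities of $D_x$ near infinity are nodes on $A$, and they persist as $x$ varies.
\end{enumerate}
\end{prop}

\begin{proof}
For $x\notin\Gamma$, an affine point $y$ is singular on $D_x$ exactly when $y\in\Sigma$ and $x-y$ is proportional to $\nabla F(y)$. So the affine singular points correspond to the preimages of $x$ under
$$
\Phi:\Sigma\times\C\to\C^3,\qquad\Phi(y,s)=y+s\nabla F(y).
$$
On $\Sigma$ we have $\nabla F\cdot dy=0$, $\nabla F\cdot\nabla F=0$ and $\nabla F\cdot d(\nabla F)=0$. Hence the image of $d\Phi$ is orthogonal to $\nabla F(y)$.

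On $C\times\C$ the map $\Phi$ has generic rank two, since the direction of $\nabla F$ varies. Let $\mathcal D$ be the closure of $\Phi(C\times\C)$. Its general tangent planes are the planes $T_y\Gamma$ with $y\in C$. In particular, $\mathcal D$ is neither a plane nor $\Gamma$. We take for $x_0$ a general point of $\mathcal D$.

(1) The point $x_0$ has finitely many preimages $(y^j,s_j)$, and $\Phi$ is a local isomorphism onto $\mathcal D$ at each of them. So every $\nabla F(y^j)$ is orthogonal to the same plane $T_{x_0}\mathcal D$. Therefore all $y^j$ lie on one line through $x_0$, and this line is tangent to $\Gamma$ at each $y^j$. It is not contained in $\Gamma$, so $l\le\lfloor d/2\rfloor\le d-2$.

For $x=\Phi(y,s)$, the Hessian of $q_x|_\Gamma$ at $y$ is the restriction of $2(\mathrm{Id}+s\operatorname{Hess}F)$ to $T_y\Gamma$. The first summand has nonzero restriction. So, for given $y$, the Hessian vanishes for at most one $s$. As $x_0$ is general, each $y^j$ is an isolated double point of the curve $D_{x_0}$, and hence has type $A$.

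(2) At $p\in A$ the cone $q_x=0$ is smooth, with tangent plane $p\cdot(y-x)=0$. Thus $D_x$ can be singular at $p\in A\cap\Gamma$ only if $x\in T_p\Gamma$. If $A\not\subset\Gamma$, this confines $x$ to finitely many planes, which $x_0$ avoids.

Suppose that $A\subset\Gamma$, and write $D_x=A+D_x'$. Let $\phi(x,p)=0$ be the equation of the plane $T_p\Gamma$, evaluated at $x$. Up to a unit, $\phi(x,\cdot)$ is the determinant of the differentials of the homogenized $F$ and $q_x$ in the conormal bundle of $A$. So it is a local equation of $D'_x|_A$. Its simple zeros are nodes of $D_x$, and they persist under perturbation of $x$.

If a general $x\in\mathcal D$ gave a multiple zero, we could choose such a zero $p(x)$ holomorphically on an open subset of $\mathcal D$. Differentiating $\phi(x,p(x))=0$ would then give $T_x\mathcal D=T_{p(x)}\Gamma$. This contradicts the choice of $C$ in Lemma~\ref{lem:curve}.
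\end{proof}

Shrink $B$ so that, for $x\in B$, the surface $X_x$ is smooth apart from nodes at infinity. It is then a rational homology manifold. The space $H^2(X_x;\C)$ is the orthogonal complement of the exceptional curves in $H^2(\widetilde X_x;\C)$, so it contains $\T$.

\subsection{An eigenspace contained in $\T$}

Put $x(t)=x_0+t\tau$ with $\tau$ general. Then $x(t)\in B$ for small $t\ne0$, and $\partial_tq_{x(t)}(y^j)\ne0$ at $t=0$. Write $X_t=X_{x(t)}$, and let $T$ be the monodromy around $t=0$. Put
$$
k=\max_jk_j,\qquad J=\{j:k_j=k\},\qquad\zeta=e^{2\pi i/(k+1)}.
$$

Near the point over $y^j$, the total space of the family $X_t$ is smooth, and
$$
t=z_1^2+z_2^2+z_3^{k_j+1}
$$
in suitable coordinates. The equation $r^2=q_{x(t)}$ gives $\sigma\wedge dt/r=2\,\sigma\wedge dr/\partial_tq_{x(t)}$. So $\sigma/r$ is a unit times the Gelfand--Leray form $dz_1\wedge dz_2\wedge dz_3/dt$.

We recall the classical description of its periods \cite{Malgrange,AGV}. The eigenvalues on the vanishing homology of $A_{k_j}$ are the $(k_j+1)$-th roots of unity other than $1$, each with multiplicity one. The class of $dz_1\wedge dz_2\wedge dz_3/dt$ is nonzero and homogeneous of degree $1/(k_j+1)$ in $t$. Multiplying the form by a function vanishing at the origin raises the order of its periods. Thus $\zeta$ occurs exactly for $j\in J$, and the corresponding eigencycle $\delta_j$ satisfies
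\begin{equation}\label{eq:leading}
\int_{\delta_j}\frac{p\,\sigma}r=t^{1/(k+1)}\bigl(c_j\,p(y^j)+o(1)\bigr),\qquad c_j\ne0,
\end{equation}
for every polynomial $p$.

\begin{prop}\label{prop:eigen}
The operator $T$ is semisimple on $H^2(X_t;\C)$, and its $\bar\zeta$-eigenspace is contained in $\T$.
\end{prop}

\begin{proof}
Identify homology with cohomology by Poincar\'e duality. By Proposition~\ref{prop:point}(2), the family is locally trivial away from the points over the $y^j$. The span of the cycles vanishing at these points is negative definite. The operator $T$ has finite order on it and is the identity on its orthogonal complement. So $T$ is semisimple, and its $\zeta$-eigenspace is spanned by the $\delta_j$, $j\in J$.

The subvariation $\T$ is generated by holomorphic forms, so it is primitive, and the intersection form polarizes it. Hence
$$
H^2(X_t;\C)=\overline{\T}\oplus\T^\perp,
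$$
where $\T^\perp$ is the annihilator of $\T$ under the bilinear intersection form. Both summands are $T$-invariant.

Suppose that $\sum_{j\in J}a_j\delta_j\in\T^\perp$. All the forms $\omega_g$ have zero period over this cycle, by Theorem~\ref{thm:irr}. Formula~\eqref{eq:leading} gives
$$
\sum_{j\in J}a_jc_j\,g(y^j)=0\qquad\text{for all }g\in P_{d-3}.
$$
Polynomials of degree at most $d-3$ take arbitrary values at $d-2$ or fewer points, so all $a_j$ are zero. Thus the $\zeta$-eigenspace lies in $\overline{\T}$. Complex conjugation finishes the proof.
\end{proof}

\section{From layers to homogeneous bodies}\label{sec:bodies}

\subsection{Proof of assertion (3)}

Take $S=\partial\Omega$. By the divergence theorem,
$$
\partial_iV=-I_{F_i}\qquad\text{off }S.
$$
Up to sign, this is the period over $\gamma$ of the form $\eta=F_i\sigma/r$, which is regular on the smooth affine surface $X_x^\circ$. Consider the exact sequence of local systems
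\begin{equation}\label{eq:gysin}
H^2(X_x)\xrightarrow{\ \iota^*\ }H^2(X_x^\circ)\longrightarrow H^3(X_x,X_x^\circ)\simeq H_1(X_x\setminus X_x^\circ).
\end{equation}
The curve $X_x\setminus X_x^\circ\subset\C\PP^4$ does not depend on $x$. So the last local system is constant.

\begin{lemma}\label{lem:contains}
We have $\iota^*\T\subset\M(\eta)$.
\end{lemma}

\begin{proof}
The direction of $\nabla F(y^j)$ is a general point of $A$, so $F_i(y^j)\ne0$. Fix $j\in J$. By \eqref{eq:leading}, the period of $\eta$ over $\delta_j$ is nonzero for small $t\ne0$. Thus there is a class $\alpha\in\M(\eta)$ with $\alpha(\delta_j)\ne0$.

By \eqref{eq:gysin}, we have $(T-1)\alpha=\iota^*\beta$ for some $\beta\in H^2(X_t)$. Then
$$
\beta(\delta_j)=(\bar\zeta-1)\,\alpha(\delta_j)\ne0,
$$
so the $\bar\zeta$-eigencomponent of $\beta$ is nonzero. Like $\beta$, it belongs to the local system $(\iota^*)^{-1}\M(\eta)$. By Proposition~\ref{prop:eigen}, it also belongs to $\T$. Since $\T$ is irreducible, the lemma follows.
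\end{proof}

It remains to check that $\gamma$ does not vanish on $\iota^*\T$. If $\partial\Omega$ is connected, this is Lemma~\ref{lem:nonzero}(a), for both sides. If $d>3$, Lemma~\ref{lem:nonzero}(b) gives it for the unbounded component. For $d=3$ the boundary is always connected. Indeed, two compact components would meet some line in at least four points; that line would lie in the cubic, and hence in a compact component.

Proposition~\ref{prop:criterion} now shows that $\partial_iV$ is not Liouvillian.\qed

\subsection{Ellipsoids, and the proof of Theorem~\ref{thm:intro}}

The Main theorem covers all $d\ge3$. The only other bodies are the ellipsoids $\sum y_i^2/a_i^2\le1$. Their exterior attraction is given by the classical formula \cite[Chapter~VII]{Kellogg}
$$
\partial_iV=-2\pi a_1a_2a_3\,x_i\int_\lambda^\infty\frac{ds}{(a_i^2+s)\,w},\qquad
w^2=\prod_{j=1}^3(a_j^2+s),
$$
where $\lambda$ is the largest root of $\sum x_j^2/(a_j^2+\lambda)=1$. This is Liouvillian, and for a ball it is algebraic.

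If the ellipsoid is not a ball, we may assume that $a_1$ differs from both $a_2$ and $a_3$. Suppose that $\partial_1V$ is algebraic. Then the differential $ds/((a_1^2+s)w)$ has an algebraic primitive. Taking a trace gives a primitive which is rational in $s$ and $w$.

If $a_2=a_3$, this is impossible, because the differential has nonzero residues over $s=-a_2^2$. If $a_2\ne a_3$, the curve has genus one, and the only pole of the differential is a double pole at $s=-a_1^2$. The primitive would then be a function of degree one on an elliptic curve, which is again impossible.\qed

\end{document}
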